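\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stable CMC surfaces in pinched convex domains]{Stable free boundary CMC surfaces in pinched convex domains are disks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nunes \cite{Nu} proved that a compact stable constant mean curvature surface with free boundary in a $2/3$-pinched convex domain of $\mathbb{R}^3$ has genus zero and at most two boundary components. We give an elementary proof, in which the test functions are the coordinates of a stereographic projection of $\mathbb{R}^3$, balanced along the boundary of the surface. The proof also rules out annuli, so the surface is a disk.
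\end{abstract}
\maketitle

\section{Introduction}

Consider the problem of dividing a convex domain $\Omega\subset\mathbb{R}^3$ into two parts of given volumes by a surface of least area. Its critical points have constant mean curvature (CMC) and are orthogonal to $\partial\Omega$ along their boundary. They are called \textit{CMC surfaces with free boundary}. Such a surface is \textit{stable} if no volume preserving variation decreases its area to second order. The topology of stable surfaces was restricted by Ros and Vergasta \cite{RV} and by Ros \cite{Ros}, and recently, in other ambient spaces, by de Carvalho and Santos \cite{CS}. Under a pinching hypothesis, Nunes \cite{Nu} obtained the following result, which completed the classification in the ball begun in \cite{RV}.

\begin{theorem}[Nunes]\label{nunes}
Let $\Omega\subset\mathbb{R}^3$ be a smooth compact convex domain whose boundary has induced metric $h$ and second fundamental form $\Pi^{\partial\Omega}$ satisfying
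\begin{equation}\label{pinching}
k\,h\leqslant\Pi^{\partial\Omega}\leqslant\tfrac32\,k\,h
\end{equation}
for a constant $k>0$. Then every immersed orientable compact stable CMC surface with free boundary in $\Omega$ has genus zero and at most two boundary components.
\end{theorem}

Nunes bounds the genus using the theorem of Ahlfors \cite{Ahl} and Gabard \cite{Ga}, which represents a surface of genus $g$ with $r$ boundary components as a conformal branched cover of the disk of degree at most $g+r$. He bounds $r$ by a second balancing argument, taken from \cite{RV}, on the closed Riemann surface obtained by attaching disks to the boundary. Both bounds also need a Willmore type inequality of Volkmann \cite{Vo}, together with its equality case. For the ball, other proofs were found by Barbosa \cite{Ba} and, in all dimensions, by Wang and Xia \cite{WX}. Their test functions rely on $\partial\Omega$ being a round sphere.

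In this note we prove Theorem \ref{nunes} with one explicit test map, using neither Riemann surface theory nor a Willmore type inequality. The conclusion is also stronger.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb{R}^3$ be a smooth compact convex domain satisfying \eqref{pinching}. Then every immersed orientable compact stable CMC surface $\Sigma\subset\Omega$ with free boundary is diffeomorphic to a disk.
\end{theorem}

Nitsche \cite{Ni} showed that an immersed CMC disk with free boundary in a ball of $\mathbb{R}^3$ is totally umbilical. So Theorem \ref{main} also gives the classification of \cite{RV,Nu}.

\begin{corollary}
An immersed orientable compact stable CMC surface with free boundary in a ball of $\mathbb{R}^3$ is a totally geodesic disk or a spherical cap.
\end{corollary}

The idea of the proof is as follows. We first show (Proposition \ref{weight}) that the volume constraint in the stability inequality may be replaced by a constraint $\int_{\partial\Sigma}m\varphi\,dl=0$ with a positive weight $m$. We then balance the inverse stereographic projection $\mathbb{R}^3\to\mathbb{S}^3$, with center $p$ and scale $\rho$, against this weight. Its energy on $\Sigma$ is at most $\frac12\int_\Sigma H^2\,da$ plus a boundary term depending on $p$ and $\rho$. The balancing conditions say that $p$ and $\rho^2$ are the mean and the variance of a probability measure \textit{supported on $\partial\Omega$}. The boundary term can therefore be estimated by averaging Blaschke's rolling ball inequality, and the Gauss--Bonnet theorem gives $\chi(\Sigma)>0$.

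\begin{remark}
Several ingredients come from earlier work. The first step of Proposition \ref{weight} is Nunes's Dirichlet stability argument \cite[Proposition 2.1]{Nu}, which we repeat in full. The Jacobi function with boundary value $1$ is used as a negative direction in \cite{CS}; see also Tran \cite{Tr} for the related Jacobi--Steklov problem. Balancing is due to Hersch \cite{He}, and boundary measures are balanced in Steklov problems, as in \cite{FS}. Conformal maps of the ambient space were used as test functions by Li and Yau \cite{LY} and, for Schr\"odinger operators on closed submanifolds, by El Soufi and Ilias \cite{EI}. Identity \eqref{energy} below is a smoothed form of the computation behind the monotonicity formulas of \cite{Vo}. What we believe to be new is the combination of a boundary weight with the averaged rolling ball inequality, and the exclusion of annuli when $\Omega$ is not a ball.
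\end{remark}

\section{Proof of Theorem \ref{main}}

Let $\Omega$ and $\Sigma$ be as in Theorem \ref{main}, and let $\eta$ be the outward unit normal of $\partial\Omega$. We write $x$ for the position vector of $\Sigma$, $N$ for its unit normal, $A=dN$ for its shape operator, $H=\operatorname{tr}A$ and $K=\det A$. Then $\Delta x=-HN$ and $|A|^2=H^2-2K$. Since $H$ is constant, $LN=0$, where $L=\Delta+|A|^2$ is the Jacobi operator.

The free boundary condition says that the outward conormal $\nu$ of $\partial\Sigma$ equals $\eta$. Hence the geodesic curvature of $\partial\Sigma$ is $k_g=\Pi^{\partial\Omega}(T,T)$, where $T$ is the unit tangent of $\partial\Sigma$. We put $q=\Pi^{\partial\Omega}(N,N)$, so that $q\geqslant k$ and $k_g\geqslant k$ by \eqref{pinching}. The index form is
\begin{align}
Q(\varphi,f)&=\int_\Sigma\big(\langle\nabla\varphi,\nabla f\rangle-|A|^2\varphi f\big)\,da-\int_{\partial\Sigma}q\,\varphi f\,dl\notag\\
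&=-\int_\Sigma\varphi\,Lf\,da+\int_{\partial\Sigma}\varphi\,(\partial_\nu f-qf)\,dl,\label{green}
\end{align}
the second expression being valid for smooth $f$. Stability means that $Q(\varphi,\varphi)\geqslant0$ for all $\varphi\in H^1(\Sigma)$ with $\int_\Sigma\varphi\,da=0$. It forces $\Sigma$ to be connected, since otherwise $Q$ would be negative on a locally constant function of mean zero.

We begin by moving the constraint to the boundary.

\begin{proposition}\label{weight}
There is a smooth function $m>0$ on $\partial\Sigma$ such that $Q(\varphi,\varphi)\geqslant0$ for all $\varphi\in H^1(\Sigma)$ with $\int_{\partial\Sigma}m\varphi\,dl=0$.
\end{proposition}

\begin{proof}
If $Q(f,f)<0$, then $\int_\Sigma f\,da\neq0$ by stability. If moreover $Q(\varphi,f)=0$, then testing with $\varphi-cf$ gives
\begin{equation}\label{orth}
Q(\varphi,\varphi)\geqslant-c^2Q(f,f)\geqslant0,\qquad\text{where } c=\frac{\int_\Sigma\varphi\,da}{\int_\Sigma f\,da}.
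\end{equation}

Since $LN=0$ and $|N|=1$, formula \eqref{green} gives
$$
\sum_{i=1}^3Q(N_i,N_i)=-\int_{\partial\Sigma}q\,dl<0.
$$
So some coordinate $f$ of $N$ has $Q(f,f)<0$. Let $\varphi\geqslant 0$ be a first Dirichlet eigenfunction of $L$. Then $Q(\varphi,f)=0$ by \eqref{green}, and $c\neq0$, so \eqref{orth} yields $Q(\varphi,\varphi)>0$. Thus the first Dirichlet eigenvalue of $-L$ is positive.

Consequently there is a smooth $u$ with $Lu=0$ on $\Sigma$ and $u=1$ on $\partial\Sigma$, and $L$ satisfies the maximum principle. As $L(u-1)=-|A|^2\leqslant0$, we get $u\geqslant1$, and so $\partial_\nu u\leqslant0$. Set $m=q-\partial_\nu u>0$. By \eqref{green},
$$
Q(\varphi,u)=-\int_{\partial\Sigma}m\varphi\,dl\qquad\text{for all }\varphi\in H^1(\Sigma).
$$
In particular $Q(u,u)<0$, and the proposition follows from \eqref{orth} with $f=u$.
\end{proof}

For $p\in\mathbb{R}^3$ and $\rho>0$, define
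\begin{equation}\label{psi}
s(x)=\rho^2+|x-p|^2,\qquad
\psi(x)=\frac{\big(2\rho\,(x-p),\ |x-p|^2-\rho^2\big)}{s(x)}\in\mathbb{S}^3.
\end{equation}
This is an inverse stereographic projection, with conformal factor $2\rho/s$.

We need two classical facts, Hersch's lemma \cite{He,LY} and Blaschke's rolling theorem \cite{Bl}. For completeness we include their standard proofs.

\begin{lemma}[Hersch]\label{hersch}
There exist $p$ and $\rho$ with $\int_{\partial\Sigma}m\psi\,dl=0$.
\end{lemma}

\begin{proof}
Normalize $m\,dl$ to have mass one. The four required equations say that $(p,\rho)$ is a critical point of
$$
F(p,\rho)=\int_{\partial\Sigma}\log(s/\rho)\,m\,dl.
$$
Since $s/\rho\geqslant\sqrt{s}$, we have $F\to\infty$ as $|p|+\rho\to\infty$. Choose $\delta>0$ so that, for every $p$, the part of $\partial\Sigma$ where $|x-p|<\delta$ has mass at most $1/3$. On this part $s/\rho\geqslant\rho$, and elsewhere $s/\rho\geqslant\delta^2/\rho$. For $\rho<\delta$ it follows that $F\geqslant\frac13\log(\delta^4/\rho)$, which tends to $\infty$ as $\rho\to0$. Hence $F$ attains a minimum.
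\end{proof}

\begin{lemma}[Blaschke]\label{blaschke}
If $0<\Pi^{\partial\Omega}\leqslant\kappa\,h$ for a constant $\kappa$, then
$$
2\langle x-z,\eta(x)\rangle\leqslant\kappa\,|x-z|^2\qquad\text{for all }x,z\in\partial\Omega.
$$
\end{lemma}

\begin{proof}
Let $R=1/\kappa$ and let $\sigma(\theta)=\max_{y\in\Omega}\langle y,\theta\rangle$ be the support function of $\Omega$. At $\theta=\eta(x)$, its gradient is $x$ and its Hessian on $\theta^\perp$ is the inverse of the shape operator of $\partial\Omega$, hence at least $R$. So the $1$-homogeneous function $\sigma(\theta)-R|\theta|$ is convex, and it lies above its tangent plane at $\eta(x)$:
$$
\sigma(\theta)-R|\theta|\geqslant\langle x-R\eta(x),\theta\rangle.
$$
For $\theta=\eta(z)$ this reads $\langle z-x+R\eta(x),\eta(z)\rangle\geqslant R$. Thus $|z-x+R\eta(x)|^2\geqslant R^2$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
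Take $m$ from Proposition \ref{weight} and $p,\rho$ from Lemma \ref{hersch}. Applying the proposition to the four coordinates of $\psi$ and using $|\psi|=1$, we obtain
\begin{equation}\label{stab}
\int_\Sigma|A|^2\,da+\int_{\partial\Sigma}q\,dl\leqslant\int_\Sigma|\nabla\psi|^2\,da.
\end{equation}

To compute the right side, let $w=\langle x-p,N\rangle$. On $\Sigma$ we have $\Delta s=4-2Hw$ and $|\nabla s|^2=4(s-\rho^2-w^2)$, so
$$
\Delta\log s=\frac{4\rho^2}{s^2}+\frac{4w^2}{s^2}-\frac{2Hw}{s}.
$$
Since $|\nabla\psi|^2=8\rho^2/s^2$, completing the square gives
\begin{equation}\label{energy}
|\nabla\psi|^2=2\Delta\log s+\frac12H^2-\frac12\Big(H-\frac{4w}{s}\Big)^2.
\end{equation}

Next we bound $\partial_\nu\log s$. Let $P$ be the probability measure on $\partial\Sigma$ proportional to $(m/s)\,dl$. By \eqref{psi}, the balancing condition of Lemma \ref{hersch} says that
$$
\int z\,dP(z)=p,\qquad\int|z-p|^2\,dP(z)=\rho^2,
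$$
and therefore $\int|x-z|^2\,dP(z)=s(x)$ for every $x$. Fix $x\in\partial\Sigma$ and integrate the inequality of Lemma \ref{blaschke}, with $\kappa=3k/2$, against $dP(z)$. As $\nu=\eta$, the result is
\begin{equation}\label{boundary}
\partial_\nu\log s=\frac{2\langle x-p,\eta\rangle}{s}\leqslant\frac{3k}{2}\qquad\text{on }\partial\Sigma.
\end{equation}

Finally, $|A|^2=H^2-2K$ and the Gauss--Bonnet theorem give
$$
\int_\Sigma|A|^2\,da=\int_\Sigma H^2\,da-4\pi\chi(\Sigma)+2\int_{\partial\Sigma}k_g\,dl.
$$
Substituting this and \eqref{energy} in \eqref{stab}, and using the divergence theorem and \eqref{boundary}, we arrive at
\begin{equation}\label{final}
4\pi\chi(\Sigma)\geqslant\frac12\int_\Sigma\Big(H^2+\Big(H-\frac{4w}{s}\Big)^2\Big)\,da+\int_{\partial\Sigma}(q+2k_g-3k)\,dl.
\end{equation}
Both integrands are nonnegative, so $\chi(\Sigma)=2-2g-r\geqslant0$, where $g$ is the genus and $r\geqslant1$ the number of boundary components. That is, $g=0$ and $r\leqslant2$, which proves Theorem \ref{nunes}.

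Suppose that $\chi(\Sigma)=0$. Then \eqref{final} forces $H=0$ and $w\equiv0$. So $x-p$ is tangent to $\Sigma$, and $A(x-p)=\nabla w=0$. Hence $K=0$ away from the finitely many points where $x=p$, and thus everywhere. The Gauss--Bonnet theorem now gives $2\pi\chi(\Sigma)=\int_{\partial\Sigma}k_g\,dl>0$, a contradiction. Therefore $\chi(\Sigma)>0$, and $\Sigma$ is a disk.
\end{proof}

\end{document}
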